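# A short proof of the discrete entropy formulas for Chebyshev polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aptekarev, Dehesa, Martínez-Finkelshtein and Yáñez computed the discrete Shannon entropies of the Chebyshev polynomials of the first and second kinds. We prove both formulas in about a page, by averaging one absolutely convergent power series over roots of unity.

## 1. Introduction

### The theorem

Let $p_0,p_1,\dots$ be orthonormal polynomials, and let $\lambda_1,\dots,\lambda_n$ be the zeros of $p_n$. The *discrete entropy* $\mathcal S_{n,j}$ is the Shannon entropy of the probability vector proportional to
$$\big(p_0^2(\lambda_j),\dots,p_{n-1}^2(\lambda_j)\big).$$

For the Chebyshev polynomials, the zeros are $\lambda_j=\cos\theta_j$, as follows.

- **First kind:** $p_0=1$, $\;p_k(\cos\theta)=\sqrt2\cos k\theta$ for $k\ge1$, and $\theta_j=\dfrac{(2j-1)\pi}{2n}$.
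- **Second kind:** $p_k(\cos\theta)=\dfrac{\sin (k+1)\theta}{\sin\theta}$, and $\theta_j=\dfrac{j\pi}{n+1}$.

Let $\psi=\Gamma'/\Gamma$, let $\gamma$ be Euler's constant, and put
$$\mathcal R(x)=x\big(\psi(1-x)+2\gamma+\psi(1+x)\big),\qquad 0\le x<1.$$

**Theorem** ([1, Theorems 1 and 2]). *Let $n\ge1$ and $1\le j\le n$. For the first kind,*
$$\mathcal S_{n,j}=\log n+\log2-1+\frac{\log 2}{n}+\mathcal R\!\left(\frac{\gcd(2j-1,n)}{2n}\right).\tag{T}$$
*For the second kind,*
$$\mathcal S_{n,j}=\log(n+1)+\log2-1+\mathcal R\!\left(\frac{\gcd(j,n+1)}{n+1}\right).\tag{U}$$

### Previous work

The only earlier proof I know is the original one in [1]. It has three parts.

1. A study of piecewise linear maps and the permutations they induce reduces a general index $j$ to special ones. This takes a four-part Main Lemma and three supporting propositions.
2. The reduced sum is written as the derivative of a power sum with respect to its exponent. It is expanded by Sidi's Euler–Maclaurin formula for integrands with endpoint singularities [2]. The coefficients are then converted using the relation between $\zeta'(-2s)$ and $\zeta(2s+1)$.
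3. A further case analysis reduces the second kind to the first.

Martínez-Finkelshtein, Nevai and Peña [3] later found the asymptotics of the entropy for generalized Jacobi weights. They meet the same trigonometric sums and reduce them by a one-line permutation of residues, but they quote [1] for their values.

### What is new

The contribution of this note is the proof in Section 2. It obtains (T) and (U), for all $n$ and $j$, from a single lemma, and it uses none of the three parts above. Its only inputs are the Taylor series of $\log(1-z)$, the finite geometric sum, and the standard series [4, 6.3.16]
$$\psi(1+x)+\gamma=\sum_{r\ge1}\Big(\frac1r-\frac1{r+x}\Big),\qquad x>-1.\tag{1}$$
Formula (1) serves only to write the answer in terms of $\mathcal R$.

The tools themselves are known. Averaging the logarithmic series over roots of unity is the idea of Jensen's proof of Gauss's digamma theorem (see [5, Theorem 1.2.7]). The Fourier series of the logarithm is applied to the integral entropy of orthogonal polynomials in [6]. The real part of identity (4) below appears, with $z$ replaced by $-z$, in work on an integral entropy inequality [7, Lemma 4.1]. It is derived by essentially the same multiplication in [8, Appendix B].

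## 2. The proof

Write $\eta(u)=u\log u$, with $\eta(0)=0$. If weights $w_k\ge0$ have sum $W>0$, then the probability vector $(w_k/W)$ has entropy
$$\log W-\frac1W\sum_k\eta(w_k).\tag{2}$$

**Lemma.** *Let $0<a<N$ be integers, and put $\theta=\pi a/N$ and $u_k=2\sin^2k\theta$. Then*
$$\frac1N\sum_{k=0}^{N-1}u_k=1,\qquad \frac1N\sum_{k=0}^{N-1}\eta(u_k)=1-\log2-\mathcal R\!\left(\frac{\gcd(a,N)}{N}\right).\tag{3}$$

*Proof.* For $m\ge2$ put
$$c_m=\frac1{m-1}-\frac2m+\frac1{m+1}=\frac{2}{m^3-m}.$$
Multiplying $\log(1-z)=-\sum_{m\ge1}z^m/m$ by $2-z-z^{-1}$ gives, for $0<|z|<1$,
$$(2-z-z^{-1})\log(1-z)=1-\frac32\,z+\sum_{m\ge2}c_mz^m.\tag{4}$$
By continuity, (4) also holds on $|z|=1$, with the left side read as $0$ at $z=1$. Indeed, the right side converges uniformly for $|z|\le1$. The left side equals $-z^{-1}(1-z)^2\log(1-z)$, which is continuous for $0<|z|\le1$, $z\ne1$, and tends to $0$ as $z\to1$.

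Take $z=\omega^k$, where $\omega=e^{2i\theta}$. Then
$$2-z-z^{-1}=|1-z|^2=2u_k,$$
so the real part of the left side of (4) is $u_k\log(2u_k)=\eta(u_k)+u_k\log2$.

Now average over $k=0,\dots,N-1$. The number $\omega$ is an $N$th root of unity of order $q=N/\gcd(a,N)\ge2$. By the geometric sum, the average of $z^m=\omega^{km}$ is $1$ if $q\mid m$, and $0$ otherwise. In particular $z$ has average $0$, so $u_k=1-\operatorname{Re}z$ has average $1$. Averaging the real part of (4) therefore gives
$$\frac1N\sum_{k=0}^{N-1}\eta(u_k)+\log2=1+\sum_{r\ge1}c_{rq}.$$
Finally, by (1) with $x=\pm1/q$,
$$\sum_{r\ge1}c_{rq}=\frac1q\sum_{r\ge1}\Big(\frac1{r-1/q}-\frac2r+\frac1{r+1/q}\Big)=-\mathcal R(1/q).\tag{5}$$
This proves (3). ∎

**Proof of (U).** Take $N=n+1$ and $a=j$, so that $\theta=\theta_j$. The numbers $p_0^2(\lambda_j),\dots,p_{n-1}^2(\lambda_j)$ are proportional to $u_1,\dots,u_n$, and $u_0=0$. Substituting (3) into (2), with $W=N$, gives (U). ∎

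**Proof of (T).** Take $N=2n$ and $a=2j-1$, so that $\theta=\theta_j$. Since $a$ is odd, $\gcd(a,N)=\gcd(2j-1,n)=:d$. Also $n\theta$ is an odd multiple of $\pi/2$, so $u_{n\pm k}=2\cos^2k\theta$.

Put $w_k=p_k^2(\lambda_j)$. The list $u_0,\dots,u_{2n-1}$ then consists of $u_0=0$, $u_n=2$, and two copies of $w_1,\dots,w_{n-1}$. Since $w_0=1$,
$$\sum_{k=0}^{2n-1}u_k=2\sum_{k=0}^{n-1}w_k,\qquad \sum_{k=0}^{2n-1}\eta(u_k)=2\log2+2\sum_{k=0}^{n-1}\eta(w_k).$$
By (3), the weights $w_0,\dots,w_{n-1}$ have sum $W=n$, and
$$\frac1n\sum_{k=0}^{n-1}\eta(w_k)=1-\log2-\mathcal R\Big(\frac d{2n}\Big)-\frac{\log2}{n}.$$
Substituting into (2) gives (T). ∎

The proof of the theorem is now complete.

## 3. Comparison with other arguments

**The arithmetic.** The greatest common divisor enters only through the order of $\omega$. No reduction to a special index is needed, there are no parity cases, and the central zero $j=(n+1)/2$ needs no separate treatment.

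**The analysis.** The three terms of $2-z-z^{-1}$ produce the three terms of $c_m$, and hence the digamma combination in $\mathcal R$. The zeta function is not needed. The zeta series used in [1] follows from (1) by a geometric expansion:
$$\mathcal R(x)=-\sum_{r\ge1}\frac{2x^3}{r(r^2-x^2)}=-2\sum_{s\ge1}\zeta(2s+1)\,x^{2s+1}.$$

**Exactness.** The Euler–Maclaurin formula gives an asymptotic expansion as the mesh $h$ tends to $0$. The arXiv version of [1] passes to an equality by observing that this expansion converges. Convergence alone does not exclude a remainder such as $e^{-1/h}$, so that step needs a further argument. The question does not arise in Section 2, where every step is an identity.

**Gauss's digamma theorem.** One could also deduce the Lemma by reducing to $a=1$ and combining Gauss's formula for $\psi$ at rational points with the product $\prod_{k=1}^{q-1}2\sin(\pi k/q)=q$. This moves the work into Gauss's theorem. Its proof in [5] uses Abel's limit theorem and has to cancel a divergent term at $z=1$. Multiplying by $2-z-z^{-1}$ *before* averaging removes that singularity and makes the series absolutely convergent. Gauss's theorem, Abel's theorem and the sine product all become unnecessary.

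## 4. Further consequences

The same calculation evaluates several related entropies.

**(a) Third and fourth kinds.** For the fourth kind,
$$p_k(\cos t)=\frac{\sin (k+\frac12)t}{\sin\frac t2},\qquad \lambda_j=\cos\frac{2\pi j}{2n+1}.$$
Take $N=2n+1$ and $a=j$. The weights $p_k^2(\lambda_j)$, $0\le k<n$, are proportional to $u_1,u_3,\dots,u_{2n-1}$. Since $u_0=0$ and $u_{N-k}=u_k$, these indices contribute exactly half of each sum in (3). By (2),
$$\mathcal S_{n,j}=\log(2n+1)-1+\mathcal R\!\left(\frac{\gcd(j,2n+1)}{2n+1}\right).$$
The third-kind polynomials are $(-1)^kp_k(-\lambda)$, so they have the same entropy at the zero $-\lambda_j$.

**(b) Cycles.** For $N\ge3$, the Laplacian of the $N$-cycle, scaled to have trace $1$, has eigenvalues $u_k/N$ with $a=1$. Its von Neumann entropy is therefore
$$\log N+\log2-1+\mathcal R(1/N).$$
In [9, §3.3] this sum is approximated, for lack of a closed form.

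**(c) An arbitrary phase.** Let $\phi$ be real, and take $z=e^{2i\phi}\omega^k$ in the proof of the Lemma. The average of $z^m$ becomes $e^{2im\phi}$ if $q\mid m$, and is still $0$ otherwise. Hence the numbers $\frac2N\sin^2(k\theta+\phi)$, $0\le k<N$, form a probability vector with entropy
$$\log N+\log2-1-\sum_{r\ge1}c_{rq}\cos(2rq\phi).\tag{6}$$

**(d) Dual entropies.** These are defined in [1, Remark 2] but not computed there. One fixes the degree and lets the zero vary. For the first kind and degree $m$ with $1\le m<n$, the probability vector is $\big(\frac2n\cos^2m\theta_j\big)_{j=1}^n$.

This is case (c) with $N=n$, $a=m$, $k=j-1$ and $\phi=\pi(m+n)/(2n)$. With $g=\gcd(m,n)$ we have $q=n/g$ and $2q\phi=\pi(m+n)/g$. We use (5), (6) and the identity $\sum_r(-1)^rc_{rq}=2\sum_rc_{2rq}-\sum_rc_{rq}$. The dual entropy is then
$$\log n+\log2-1+\begin{cases}\mathcal R\big(\frac gn\big),&\text{if $(m+n)/g$ is even},\\[1mm] 2\mathcal R\big(\frac g{2n}\big)-\mathcal R\big(\frac gn\big),&\text{if $(m+n)/g$ is odd}.\end{cases}$$
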